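\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}

\DeclareMathOperator{\id}{id}

\begin{document}

\title{Ordering the representations of $S_n$ using vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon and Kozma proved that, in the Aldous order on the irreducible
representations of $S_n$, a Young diagram with at least $n-k$ boxes in its
first row lies above a diagram with at least $n-k$ boxes in its first column,
provided $n\ge 4k^2+4k$. We give a one-page proof which needs only $n\ge 7k$.
It compares the lowest eigenvalue in each of the two representations with a
sum of vertex degrees.
\end{abstract}

\maketitle

\section{The Aldous order}

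Place $n$ distinguishable particles on the vertices $1,\dotsc,n$, one to a
vertex, and let the occupants of $i$ and $j$ trade places at rate
$a_{i,j}=a_{j,i}\ge 0$, independently for different pairs. This is the
\emph{interchange process} on the weighted graph $A=\{a_{i,j}\}$. Diaconis
and Shahshahani \cite{DS81} found its whole spectrum when all the rates are
equal. For general rates, Aldous conjectured that its spectral gap is that
of a single particle, and Caputo, Liggett and Richthammer \cite{CLR10}
proved this.

The process is a random walk on $S_n$, so its spectrum can be studied one
irreducible representation at a time. We identify these representations with
Young diagrams, and write $[r_1,\dotsc,r_m]$ for the diagram with rows of
lengths $r_1\ge\dotsb\ge r_m$. In each representation $\rho$ the element
\[
\Delta_A=\sum_{i<j}a_{i,j}\big(\id-(ij)\big)
\]
acts as a positive-semidefinite operator, whose lowest eigenvalue we call
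$\lambda_1(A;\rho)$. Alon and Kozma \cite{AK13} introduced the
{\bf Aldous order}, in which $\tau\succ\sigma$ means that $\tau\ne\sigma$ and
\[
\lambda_1(A;\tau)\le\lambda_1(A;\sigma)\qquad\text{for every weighted graph }A.
\]
In this language, the theorem of \cite{CLR10} says that $[n-1,1]$ lies above
every other non-trivial irreducible representation.

Few other relations are known. The hooks $[n-k,1^k]$ form a chain, by work of
Bacher \cite{B94}. The main theorem of \cite{AK13} states that
$\tau\succ\sigma$ if the first row of $\tau$ and the first column of $\sigma$
each have at least $n-k$ boxes and $n\ge 4k^2+4k$. More recently, Alon
\cite{A26} showed that
$\lambda_1(A;\tau)\le n^3\lambda_1(A;\sigma)$ whenever $\tau$ dominates
$\sigma$. For the inequality without a multiplicative loss, the range
$k=O(\sqrt n)$ of \cite{AK13} is still the one quoted there, and we know of
no later improvement or other proof.

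The purpose of this note is to give a short proof of the following.

\begin{thm*}
Let $n\ge 2$ and $k,l\ge 0$ be integers with $n\ge 4k+3l$. Suppose that the
first row of $\tau$ has at least $n-k$ boxes and that the first column of
$\sigma$ has at least $n-l$ boxes. Then $\tau\succ\sigma$.
\end{thm*}

\noindent For $l=k$ the condition is $n\ge 7k$. Since $4k^2+4k\ge 7k$ for
every integer $k\ge 0$, this contains the theorem of Alon and Kozma.

Their proof diagonalizes star graphs in the Gelfand--Tsetlin basis, passes to
weighted stars, shows that large matchings may be subtracted from $A$, and
covers what remains by $4k-2$ stars. We need none of these steps, as we do
not decompose the graph. Writing $D_m$ for the sum of the $m$ smallest
weighted degrees of $A$, we show directly that
\begin{equation}\label{eq:chain}
\lambda_1(A;\tau)\le 2D_k\le\tfrac12 D_{n-3l}\le\lambda_1(A;\sigma).
\end{equation}

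The first inequality is the test vector estimate which ends the proof in
\cite{AK13}, and the second is immediate. The new part is the third, which
comes from reading the eigenvalue equation at a point where the
eigenfunction, multiplied by a suitable weight, is largest. Without a weight,
this is how matchings are treated in \cite[\S4]{AK13}. Inserting a weight
amounts to applying Gershgorin's theorem after a diagonal conjugation, a
classical device which Merris \cite{M98} used for graph Laplacians with the
degrees as weights. The truncated inverse degrees $\theta_i$ from which we
build our weight appear in work of Lew \cite{L25}. He proved that in an
unweighted graph the sum of the $l$ largest Laplacian eigenvalues is at most
the sum of the $2l$ largest degrees. Together with \cite{B94}, this gives
$\lambda_1(A;\sigma)\ge D_{n-2l}$ when $A$ is unweighted and $\sigma$ is the
hook $[l+1,1^{n-l-1}]$. None of these results is used below.

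A condition linear in $k$ cannot be avoided: if $l=k$ and $k<n\le 2k+1$, the
hook $[n-k,1^k]$ satisfies the hypotheses on both $\tau$ and $\sigma$. This
leaves the constant to be determined.

\begin{ques*}
When $l=k$, does the theorem hold for all $n\ge 2k+2$?
\end{ques*}

\section{A fact from representation theory}

The irreducible representations of $S_n$ can be realized over the reals
\cite[\S2.3--2.4]{S01}, so we take them to act by orthogonal matrices. The
diagram $[n]$ is the trivial representation and $[1^n]$ is the sign
representation. The only other result we quote is the \emph{branching rule}
\cite[Theorem 2.8.3]{S01}: the restriction of a diagram to $S_{n-1}$ is the
direct sum of the diagrams obtained from it by deleting one box.

\begin{lem}\label{lem:vectors}
Let $\rho$ be an irreducible representation of $S_n$ and let $0\le m<n$.
\begin{enumerate}
\item If the first row of $\rho$ has at least $n-m$ boxes, then $\rho$
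contains a unit vector $u$ with $(ij)u=u$ for all $m<i<j\le n$.
\item If the first column of $\rho$ has at least $n-m$ boxes, then $\rho$
contains a unit vector $u$ with $(ij)u=-u$ for all $m<i<j\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Deleting $m$ boxes one at a time, we can reach $[n-m]$ in the first case and
$[1^{n-m}]$ in the second. So the restriction of $\rho$ to $S_{n-m}$ contains
the trivial or the sign representation, respectively. The same holds for the
conjugate subgroup which permutes $\{m+1,\dotsc,n\}$.
\end{proof}

\section{Proof of the theorem}

Fix $A$, and let $d_i=\sum_{j\ne i}a_{i,j}$ be the degree of the vertex $i$.
Renumbering the vertices conjugates $\Delta_A$ and does not affect its
eigenvalues, so we assume that $d_1\le\dotsb\le d_n$. Thus
$D_m=d_1+\dotsb+d_m$, with $D_0=0$.

\begin{lem}\label{lem:row}
If $k<n$ and the first row of $\tau$ has at least $n-k$ boxes, then
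$\lambda_1(A;\tau)\le 2D_k$.
\end{lem}

\begin{proof}
Take $u$ from clause (1) of lemma \ref{lem:vectors}, with $m=k$. A pair $i<j$
contributes nothing to $\langle\Delta_Au,u\rangle$ if $i>k$, and at most
$2a_{i,j}$ otherwise. Hence
$\lambda_1(A;\tau)\le\langle\Delta_Au,u\rangle\le 2D_k$.
\end{proof}

\begin{lem}\label{lem:column}
If $3l\le n$ and the first column of $\sigma$ has at least $n-l$ boxes, then
$\lambda_1(A;\sigma)\ge\frac12D_{n-3l}$.
\end{lem}

\begin{proof}
We may assume that $D_{n-3l}>0$, so that $t=d_{n-3l}$ is positive. Put
$\theta_i=t/\max(d_i,t)$. Then $0<\theta_i\le 1$ and
$\theta_id_i=\min(d_i,t)$, which gives
\begin{equation}\label{eq:theta}
\theta_id_i\le t,\qquad \sum_{i=1}^n\theta_id_i=D_{n-3l}+3lt.
\end{equation}

Let $v$ be an eigenvector of $\Delta_A$ in $\sigma$ with eigenvalue
$\lambda=\lambda_1(A;\sigma)$, and take $u$ from clause (2) of lemma
\ref{lem:vectors}, with $m=l$. For $g\in S_n$ define
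\[
f(g)=\langle v,gu\rangle,\qquad X_g=\{g(1),\dotsc,g(l)\}.
\]
The vectors $gu$ span $\sigma$, by irreducibility, so $f$ is not identically
zero. Fix a permutation $g$ which maximizes
\[
|f(g)|\prod_{i\in X_g}(1+\theta_i),
\]
write $X=X_g$, and rescale $v$ so that $f(g)=1$. Since $\Delta_A$ is
self-adjoint,
\begin{equation}\label{eq:eigen}
\lambda=\langle v,\Delta_A\,gu\rangle=\sum_{i<j}a_{i,j}\big(1-f((ij)g)\big).
\end{equation}
Set $c_i=-\theta_i$ for $i\in X$ and $c_i=\theta_i/2$ for $i\notin X$. We
claim that
\begin{equation}\label{eq:edge}
1-f((ij)g)\ge c_i+c_j\qquad\text{for all }i\ne j.
\end{equation}
By symmetry there are three cases to check.

\emph{Case 1:} $i,j\notin X$. Here $g^{-1}(ij)g$ transposes two numbers
larger than $l$, so $(ij)gu=-gu$. The left side of \eqref{eq:edge} equals
$2$, and the right side is at most $1$.

\emph{Case 2:} $i,j\in X$. Here $X_{(ij)g}=X$, so $|f((ij)g)|\le 1$ by the
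choice of $g$. The left side is non-negative, and the right side is negative.

\emph{Case 3:} $i\in X$ and $j\notin X$. Here $X_{(ij)g}$ is $X$ with $i$
replaced by $j$, so the choice of $g$ gives
\[
|f((ij)g)|\le\frac{1+\theta_i}{1+\theta_j}
\le\frac1{1+\theta_j}+\theta_i
\le 1-\frac{\theta_j}2+\theta_i=1-c_i-c_j,
\]
where we used that $1/(1+x)\le 1-x/2$ for $0\le x\le 1$.

This proves \eqref{eq:edge}. Inserting it in \eqref{eq:eigen}, and then using
\eqref{eq:theta} and $|X|=l$, we obtain
\[
\lambda\ge\sum_{i=1}^nc_id_i
=\frac12\sum_{i=1}^n\theta_id_i-\frac32\sum_{i\in X}\theta_id_i
\ge\frac12\big(D_{n-3l}+3lt\big)-\frac32\,lt=\frac12D_{n-3l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
The degrees are non-negative and non-decreasing, and $4k\le n-3l$, so
$4D_k\le D_{4k}\le D_{n-3l}$. With lemmas \ref{lem:row} and \ref{lem:column}
this gives \eqref{eq:chain} for every $A$. Finally, $\tau\ne\sigma$. Indeed,
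a diagram satisfying both hypotheses would have at least $(n-k)+(n-l)-1$
boxes, forcing $n\le k+l+1$, whereas $n\ge\max(2,4k+3l)\ge k+l+2$.
\end{proof}

\end{document}
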